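\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dto}{\downarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\eqdr}{\stackrel{\mathrm{D}}{=}}
\newcommand{\lambar}{\overline{\Lambda}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{Convergence of Trimmed L\'evy Processes Along Subsequences}
\author{Claude}
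\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Remove from a L\'evy process $X$ its $r$ largest positive and $s$ largest negative jumps up to time $t$, or its $r$ largest jumps in modulus. It is known that the trimmed process, centered and normed, converges in distribution as $t\dto0$ if and only if $X_t$ does. We study this equivalence along a sequence $t_n\dto0$. If $\liminf t_{n+1}/t_n>0$, convergence of the trimmed process implies convergence of $X_{t_n}$, whatever the limit. If $t_{n+1}/t_n\to0$, however slowly, this is false for every type and amount of light trimming, because two different infinitely divisible laws can have the same trimmed law. Along arbitrary sequences the implication survives for a class of light-tailed limits containing the normal law. The results also hold at large times and for random walks.
\end{abstract}

\section{Introduction}

Light trimming is the deletion of a fixed number of the largest terms from a sum, or of the largest jumps from a L\'evy process. A limit theorem for the whole sum usually passes to the trimmed sum without trouble. The difficult direction is to recover the whole sum from the trimmed one. For random walks and normal limits this was done by Maller \cite{mal82}, under side conditions, and by Mori \cite{mori84}. Kesten \cite{kesten93} then treated arbitrary limits.

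For L\'evy processes at small times, Fan \cite{fanN} used the representations of Buchmann, Fan and Maller \cite{bfm} to prove that tightness of the trimmed process implies tightness of the process, and that the two have the same normal or degenerate limits. In \cite{fanS} Fan carried Kesten's theorem over to $t\dto0$, which settled the domain of attraction problem. Functional versions are in Buchmann, Ipsen and Maller \cite{bim}.

Outside the normal and degenerate cases, these converse theorems assume convergence along the whole time axis, and so they reach only stable laws. Along a subsequence any infinitely divisible law can appear. The corresponding limits of trimmed sums were described by Mori \cite{mori84} and by Cs\"org\H{o}, Haeusler and Mason \cite{chm}. One would like the equivalence to hold along every sequence of times, as it does for normal limits \cite[Corollary 6.2]{fanN}. This comes down to a question that goes back to those descriptions: \emph{is an infinitely divisible law determined by its trimmed version?} We know of no earlier answer. A uniqueness problem of a similar kind arises for intermediate trimming in Griffin and Pruitt \cite{gp}.

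We show that the answer is no, for each form of light trimming. We also show that the converse theorem holds along every sequence whose successive ratios stay away from $0$. This extends the theorems of Kesten and Fan from stable to semistable laws, with a short proof, and the condition on the ratios cannot be replaced by any slower rate of decay. Finally, along arbitrary sequences, we extend the main theorem of \cite{fanN} from the normal law to all sufficiently light-tailed limits.

Several ideas are borrowed. The tightness argument is that of \cite{fanN}. Comparing the tail of a trimmed variable with that of the largest remaining jump is central to \cite{kesten93} and \cite{fanS}, and the use of tail decay to identify the limit comes from \cite{mori84} and \cite{fanN}. The behaviour near a large atom that we use in Section \ref{sect:prf} was observed for St.~Petersburg sums by Berkes, Gy\"orfi and Kevei \cite{bgk}. The counterexamples use the Wiener--Hopf device of passing a rational factor from one function to another, Krasnosel'skii's degree argument for bifurcation, and Doeblin's construction of laws with several subsequential limits.

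\section{Main Results}

Let $(X_t)_{t\ge0}$ be a real valued L\'evy process with triplet $(\gamma,\sigma^2,\Pi)$. For a L\'evy measure $\Lambda$, let $\Lambda^+$ and $\Lambda^-$ be the restrictions of $\Lambda(\cdot)$ and $\Lambda(-\,\cdot)$ to $(0,\infty)$. Put $\lambar^\pm(x)=\Lambda^\pm((x,\infty))$ and $\lambar=\lambar^++\lambar^-$. In the notation of \cite{fanN}, the asymmetrically trimmed and the modulus trimmed processes are
\[
{}^{(r,s)}X_t=X_t-\sum_{i=1}^r\Delta X_t^{(i)}+\sum_{j=1}^s\Delta X_t^{(j),-}
\qquad\text{and}\qquad
{}^{(r)}\wt X_t=X_t-\sum_{i=1}^r\wt{\Delta X}_t^{(i)}.
\]
Here $\Delta X_t^{(i)}$ is the $i$th largest positive jump up to time $t$, $\Delta X_t^{(j),-}$ is the $j$th largest magnitude of a negative jump, and $\wt{\Delta X}_t^{(i)}$ is the jump with the $i$th largest modulus. Ties are broken uniformly at random, as in \cite{bfm}. Missing jumps count as $0$, so no assumption on $\Pi$ is needed.

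Throughout, one scheme is fixed: asymmetrical trimming with $m:=r+s\ge1$, or modulus trimming with $m:=r\ge1$. We write $\Tr X_t$ for the trimmed process. Given $t_n\dto0$, $a_n\in\R$ and $b_n>0$, let
\[
S_n=\frac{X_{t_n}-a_n}{b_n}\qquad\text{and}\qquad T_n=\frac{\Tr X_{t_n}-a_n}{b_n}.
\]
Call a L\'evy process $Y$ with L\'evy measure $\Lambda$ \emph{regular} if the trimming is asymmetrical, or if $\Lambda\{x\}\Lambda\{-x\}=0$ for all $x>0$. The law of $Y_1$ is \emph{semistable} if $Y_\tau\eqdr\alpha+\beta Y_1$ for some $\tau\in(0,1)$, $\alpha\in\R$ and $\beta>0$. This includes the stable, normal and degenerate laws.

\begin{theorem}\label{thm:gap}
{\rm(a)} Suppose $\liminf_n t_{n+1}/t_n>0$. If $T_n$ converges in distribution, then so does $S_n$, and the limit of $S_n$ is semistable.

{\rm(b)} For any sequence $(t_n)$, if $S_n\todr Y_1$ with $Y$ regular, then $T_n\todr\Tr Y_1$.
\end{theorem}

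Part (b) is the easy direction. Its proviso is vacuous for stable limits, and it reflects the discontinuity of modulus trimming at ties of opposite sign noted in \cite{bim}. Part (a) has no proviso. It contains the converse theorems of \cite{fanN} and \cite{fanS}, because any sequence $t_n\dto0$ can be merged with $(2^{-n})$.

\begin{theorem}\label{thm:cex}
{\rm(a)} There are two compound Poisson processes on $\Z$, with different L\'evy measures, whose trimmed values at time $1$ have the same law.

{\rm(b)} Suppose $t_{n+1}/t_n\to0$. There are a L\'evy process $X$ with $\overline\Pi^\pm(0+)=\infty$ and constants $b_n>0$ such that $\Tr X_{t_n}/b_n$ has a nondegenerate limit distribution, while $X_{t_n}$ has no nondegenerate limit distribution under any centering and norming.
\end{theorem}

\begin{corollary}
Let $t_{n+1}/t_n\to c\in[0,1]$. Convergence in distribution of $T_n$ implies that of $S_n$, for all $X$, $(a_n)$ and $(b_n)$, if and only if $c>0$.
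\end{corollary}

The limits in Theorem \ref{thm:cex} have polynomial tails. For light tails no condition on the times is needed.

\begin{theorem}\label{thm:light}
Let $(t_n)$ be arbitrary; $X$ may even depend on $n$. Suppose $T_n$ converges in distribution to a law $\mu$ with
\begin{equation}\label{light}
\lim_{y\to\infty}\frac{\log\mu\{x:|x|\ge y\}}{y\sqrt{\log y}}=-\infty .
\end{equation}
Then $S_n-c_n\todr Y_1$ for some bounded sequence $(c_n)$ and some L\'evy process $Y$. If $Y$ is regular, one can take $c_n=0$. If $\mu$ is normal or degenerate, $S_n$ converges to $\mu$.
\end{theorem}

\noindent\textbf{Outline of the Proof}

Section \ref{sect:lim} shows that if $T_n$ converges to $\mu$, then $(S_n)$ is tight and each of its subsequential limits has $\mu$ as a trimmed law. Section \ref{sect:tail} relates the tails of a trimmed law to the L\'evy measure. When the ratios $t_{n+1}/t_n$ stay away from $0$, the set of subsequential limits has a self-similarity which allows the whole L\'evy measure to be read from the tails of $\mu$. Section \ref{sect:lat} constructs the pairs in Theorem \ref{thm:cex}(a) by treating trimming as an analytic map between sequence spaces. The theorems are proved in Section \ref{sect:prf}, and Section \ref{sect:aux} covers large times and random walks.

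\section{The Limit Laws}\label{sect:lim}

A rule for breaking ties need not survive a passage to the limit, so we allow all rules. For a L\'evy process $Y$, a \emph{trimmed version} of $Y_1$ is a random variable $Y_1-D$, where $D$ is the sum of the deleted jumps and ties are broken in any measurable way, possibly on an extended probability space. Let $\MM(Y)$ be the set of laws of trimmed versions. If $Y$ is regular, $\MM(Y)$ consists of the law of $\Tr Y_1$ alone. Adding a drift to $Y$, or multiplying it by a positive constant, shifts or scales $\MM(Y)$ accordingly.

\begin{lemma}\label{lem:tight}
Let $Y^n$ be L\'evy processes.

{\rm(a)} If $(\Tr Y^n_1)$ is tight, then so is $(Y^n_1)$.

{\rm(b)} If $Y^n_1\todr Y_1$, then $(\Tr Y^n_1)$ is tight and its subsequential limit laws lie in $\MM(Y)$.
\end{lemma}

\begin{proof}
(a) We follow \cite[Proposition 4.3]{fanN}. Break ties by independent uniform marks. Given the deleted jumps and their marks, the retained jumps form a Poisson process, and $\Tr Y^n_1$ is infinitely divisible. The symmetrisation inequality and L\'evy's maximal inequality, applied conditionally, give
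\[
4P(|\Tr Y^n_1|>x)\ge P(\text{some retained jump has modulus}>4x).
\]
Let $\Lambda_n$ be the L\'evy measure of $Y^n$. The right side is at least the probability that a Poisson variable of mean $\lambar_n(4x)$ exceeds $m$. Hence $\sup_n\lambar_n(x)\to0$ as $x\to\infty$. So the deleted jumps are tight, and $(Y_1^n)$ is tight.

(b) By \cite[Theorem 15.17]{kal} the processes can be coupled so that $\sup_{u\le1}|Y^n_u-Y_u|\to0$ in probability. Their jumps then converge uniformly too. Let $D_n$ be the sum deleted from $Y_1^n$, and let $\mathcal D$ be the finite random set of sums that can be deleted from $Y_1$ under the various ways of breaking ties. Only finitely many jumps of $Y$ exceed any given size, so ${\rm dist}(D_n,\mathcal D)\to0$ in probability. Thus $(D_n)$ is tight, and every subsequence has a further one along which $(Y,D_n)\todr(Y,D)$. The first coordinate is fixed, so this convergence is stable, and $D\in\mathcal D$ a.s. Along that subsequence $\Tr Y^n_1\todr Y_1-D$.
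\end{proof}

Suppose $T_n$ converges to $\mu$, and let $\KK$ be the set of subsequential limit laws of $(S_n)$. Apply the lemma to $Y^n_u=(X_{ut_n}-ua_n)/b_n$. It shows that $(S_n)$ is tight, so $\KK$ is a nonempty compact set of infinitely divisible laws. Writing $Y\in\KK$ when the law of $Y_1$ is in $\KK$, it also gives
\begin{equation}\label{KM}
\mu\in\MM(Y)\qquad\text{for every }Y\in\KK .
\end{equation}

\section{Tail Estimates}\label{sect:tail}

We attach a \emph{profile} $h$ to a L\'evy measure $\Lambda$, and a function $g_\mu$ to a law $\mu$, in one of three ways. All functions are defined for $x>0$.
\begin{itemize}
\item[(A)] For asymmetrical trimming, $h=(\lambar^+,\lambar^-)$ and
\[
g_\mu(x)=\Big(\big[(r+1)!\,\mu\{y>x\}\big]^{1/(r+1)},\ \big[(s+1)!\,\mu\{y<-x\}\big]^{1/(s+1)}\Big).
\]
\item[(M)] For modulus trimming, $h=\lambar$ and $g_\mu(x)=[(r+1)!\,\mu\{|y|>x\}]^{1/(r+1)}$.
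\item[(C)] For modulus trimming with $\lambar$ continuous, $g_\mu$ is as in (A) with $s=r$, and $h=(h^+,h^-)$, where
\[
h^\pm(x)^{r+1}=(r+1)\int_x^\infty\lambar(y)^r\,\Lambda^\pm(\rmd y).
\]
\end{itemize}
In case (C) we have $(h^+)^{r+1}+(h^-)^{r+1}=\lambar^{\,r+1}$. So $h$ determines $\lambar$ in every case, and it determines $\Lambda$ in cases (A) and (C). The components of $h$ are finite, right-continuous and nonincreasing, and they vanish at infinity. If $Y$ has profile $h$, then $(Y_{\tau u}/\beta)_{u\ge0}$ has profile $\tau h(\beta\,\cdot)$.

\begin{lemma}\label{lem:tail}
Let $h$ be the profile of a L\'evy measure $\Lambda$ and let $\tau_k\to0$. Let $Z^k$ be L\'evy processes with no Gaussian part and with profiles $\tau_kh$, such that $Z^k_1\to0$ in probability. Let $U_k$ be a trimmed version of $Z^k_1$, with law $\mu_k$. Then
\[
g_{\mu_k}(x)/\tau_k\to h(x)\qquad\text{at every continuity point $x$ of $h$.}
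\]
For modulus trimming, if $J_k$ is a retained jump of largest modulus, then for every $\eta>0$
\begin{equation}\label{onejump}
P(|U_k-J_k|>\eta)=o(\tau_k^{r+1}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\veps>0$ and call a jump big if its modulus exceeds $\veps$. The number of big jumps is Poisson with mean $\tau_k\lambar(\veps)$, so it is at least $r+2$ with probability $O(\tau_k^{r+2})$. Let $W_k$ be $Z^k_1$ with the big jumps removed. Its variance is $O(\tau_k)$ and $W_k\to0$ in probability, so $EW_k\to0$. For $\lambda>0$,
\[
\log Ee^{\pm\lambda(W_k-EW_k)}\le\veps^{-2}e^{\lambda\veps}\,{\rm Var}\,W_k .
\]
Taking $e^{\lambda\veps}=1/\tau_k$ gives $P(|W_k|>(r+3)\veps)=O(\tau_k^{r+2})$. So outside an event of probability $O(\tau_k^{r+2})$, there are at most $r+1$ big jumps and $|W_k|\le(r+3)\veps$.

For modulus trimming no big jump other than $J_k$ is then retained. Hence $|U_k-J_k|\le(r+m+4)\veps$, which proves \eqref{onejump}.

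For asymmetrical trimming let $J_k$ be the largest retained positive jump. Outside an event of probability $O(\tau_k^{r+2})$ we have two cases. If there are $r+1$ big positive jumps, there is no other big jump, and $|U_k-J_k|\le|W_k|+m\veps$. Otherwise $J_k\le\veps$ and $U_k\le|W_k|+m\veps$. Thus \eqref{onejump} holds with $U_k\vee0$ in place of $U_k$. The negative side is the same, with $s$ in place of $r$.

It remains to compute the tails of $J_k$. In case (A), $J_k>x$ means that at least $r+1$ jumps exceed $x$, so $(r+1)!\,\tau_k^{-r-1}P(J_k>x)\to\lambar^+(x)^{r+1}$. Case (M) is the same with $|J_k|$ and $\lambar$. In case (C), with $\Lambda_k$ the L\'evy measure of $Z^k$,
\[
P(\pm J_k>x)=\int_x^\infty e^{-\lambar_k(y)}\frac{\lambar_k(y)^r}{r!}\,\Lambda_k^\pm(\rmd y)=(1+o(1))\frac{(\tau_kh^\pm(x))^{r+1}}{(r+1)!}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:types}
Let $g$ have nonincreasing components, and let $h,h'$ be nonzero profiles. Suppose $u_k^{-1}g(x/v_k)\to h(x)$ and $(u_k')^{-1}g(x/v_k')\to h'(x)$ at continuity points, where $u_k'/u_k\to\rho\in(0,\infty)$. Then $h(x)=\rho h'(\kappa x)$ for some $\kappa\in(0,\infty)$ and all $x>0$.
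\end{lemma}

\begin{proof}
Pass to a subsequence along which $v_k'/v_k\to\kappa\in[0,\infty]$. If $\kappa=0$, monotonicity gives $\rho h'(x)\le h(y)$ for all continuity points $x$ and $y$, so $h'=0$. Likewise $\kappa=\infty$ forces $h=0$. For $0<\kappa<\infty$, monotonicity gives the identity at continuity points, and right-continuity gives it everywhere.
\end{proof}

\begin{proposition}\label{prop:light}
Let $\mu$ satisfy \eqref{light} and let $\mu\in\MM(Y)\cap\MM(Y')$. Then $Y_1\eqdr Y'_1+c$ for some $c\in\R$. If $Y$ or $Y'$ is regular, then $c=0$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the L\'evy measure of $Y$, and let $T=Y_1-D$ be a trimmed version with law $\mu$. We first show that
\begin{equation}\label{gauss}
\int_{|x|>1}e^{ax^2}\Lambda(\rmd x)<\infty\qquad\text{for every }a>0 .
\end{equation}
Let $W$ be $Y_1$ without its jumps of modulus greater than $1$, and choose $w$ with $P(|W|\le w)>0$. For large $x$ put $n=\lceil e^{x^2}\rceil$. Consider the event that $|W|\le w$, exactly $n$ jumps exceed $x$, and no other jump has modulus greater than $1$. Its probability is at least $c_0\lambar^+(x)^n/n!$, with $c_0>0$ independent of $x$. On this event $T\ge(n-m)x-w-m\ge nx/2$. By \eqref{light}, for any $K$ and all large $x$,
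\[
c_0\lambar^+(x)^n/n^n\le\exp(-Knx^2/2).
\]
Hence $\lambar^+(x)=O(e^{(1-K/2)x^2})$. The same holds for $\lambar^-$, and \eqref{gauss} follows.

By \eqref{gauss}, $\psi_Y(z)=\log Ee^{zY_1}$ is entire. Since $|zx|\le\veps|z|^2+x^2/(4\veps)$, it is $O(e^{\veps|z|^2})$ for every $\veps>0$. For real $\lambda$ let $E_\lambda$ be expectation with respect to the density $e^{\lambda Y_1-\psi_Y(\lambda)}$. Then $Ee^{\lambda T}=e^{\psi_Y(\lambda)}E_\lambda e^{-\lambda D}$, and under $E_\lambda$ the jumps have intensity $e^{\lambda x}\Lambda(\rmd x)$. Also $|D|$ is at most $m$ times the largest modulus of a jump. So for $|\lambda|\ge1/\veps$,
\[
E_\lambda e^{|\lambda D|}\le e^{m\veps\lambda^2}+\int_{|x|>\veps|\lambda|}e^{(m+1)|\lambda x|}\Lambda(\rmd x)
\le e^{m\veps\lambda^2}+\int_{|x|>1}e^{(m+1)x^2/\veps}\Lambda(\rmd x).
\]
Together with $E_\lambda e^{-\lambda D}\ge1/E_\lambda e^{\lambda D}$, this gives
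\[
\log\int e^{\lambda x}\mu(\rmd x)=\psi_Y(\lambda)+o(\lambda^2),\qquad\lambda\to\pm\infty .
\]
The same holds for $Y'$. Therefore $f=\psi_Y-\psi_{Y'}$ is $o(|z|^2)$ on the real axis. It is $O(|z|^2)$ at infinity on the imaginary axis, by the L\'evy--Khintchine formula. The entire function $(f(z)-f'(0)z)/z^2$ is thus bounded on both axes, and it is $O(e^{\veps|z|^2})$ for every $\veps>0$. The Phragm\'en--Lindel\"of theorem shows that it is bounded in each quadrant, hence constant. It tends to $0$ along the real axis, so $f(z)=cz$.

If one process is regular then both are. In that case $\mu$ is invariant under translation by $c$, so $c=0$.
\end{proof}

\section{Trimming on the Integers}\label{sect:lat}

For $p\ge2$ let $\BB_p$ be the Banach space of real sequences $u=(u_k)_{k\in\Z}$ with norm $\|u\|_p=\sup_k(1+|k|)^p|u_k|$. We regard its elements as signed measures. Convolution is a bounded bilinear operation on $\BB_p$. Write $\BB_p(I)$ for the sequences supported in $I$, and $\bar u_k=\sum_{j\ge k}u_j$. Let $\Z_*=\Z\setminus\{0\}$, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

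Fix $r\ge0$. For $u^1,\dots,u^n\in\BB_2(\Z_*)$, let $\Theta_{r,n}(u^1,\dots,u^n)$ be the image of the product measure under the following operation: delete the $r$ terms of largest modulus, breaking ties uniformly, and add the rest. This is symmetric and multilinear. Put
\begin{equation}\label{Theta}
\Theta_r(c)=e^{-c(\Z)}\sum_{n\ge0}\frac1{n!}\,\Theta_{r,n}(c,\dots,c).
\end{equation}
This has total mass $1$. If $c\ge0$, it is the law of ${}^{(r)}\wt Y_1$ for the compound Poisson process $Y$ with L\'evy measure $c$. On $\BB_2(\N)$, modulus trimming coincides with one-sided trimming.

\begin{lemma}\label{lem:entire}
There is a constant $C=C(r)$ such that $\|\Theta_{r,n}(u^1,\dots,u^n)\|_{r+2}\le C^n\prod_i\|u^i\|_2$. Hence $\Theta_r:\BB_2(\Z_*)\to\BB_{r+2}$ is given by an everywhere convergent power series.
\end{lemma}

\begin{proof}
It is enough to take $u^i_j=j^{-2}$, a measure of total mass less than $4$. The mass at $0$ is then at most $4^n$. If the trimmed sum equals $k\ne0$, the $r$ deleted terms and a largest retained term all have modulus at least $|k|/n$. Their indices can be chosen in at most $n^{r+1}$ ways. Each deleted term ranges over a set of mass at most $4n/|k|$. The chosen retained term is determined by $k$ and the other retained terms, and has mass at most $(n/k)^2$. So the mass at $k$ is at most $4^nn^{2r+3}|k|^{-r-2}$.
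\end{proof}

\subsection{Asymmetrical Trimming}

Define $\ell\in\BB_2(\N)$ by $\bar\ell_1=0$ and $\bar\ell_k=1/k$ for $k\ge2$. Thus $\ell_1=-1/2$, and $\ell_k=1/(k(k+1))$ for $k\ge2$.

\begin{lemma}\label{lem:open}
Let $r\ge0$, $\lambda>0$ and $c^\veps=\lambda\delta_1+\veps\ell$. For every sufficiently small $\veps>0$ the following holds. Each $p\in\BB_{r+2}(\N_0)$ of total mass $1$ that is close enough to $\Theta_r(c^\veps)$ equals $\Theta_r(c)$ for some $c\in\BB_2(\N)$ with $c_k>0$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ and $\mathcal F$ be the subspaces of $\BB_2(\N)$ and $\BB_{r+2}(\N)$ of total mass zero. For $u\in\mathcal E$, expand $\Theta_r(\lambda\delta_1+u)$ by multilinearity. Consider the trimmed sum of $j$ arbitrary positive integers and $l$ ones. If $1\le j\le r$, it does not depend on the $j$ integers, so the term of degree $j$ in $u$ vanishes. If $j=r+1$, it equals $l$ plus the minimum of the $j$ integers. Therefore
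\[
\Theta_r(\lambda\delta_1+u)=\Theta_r(\lambda\delta_1)+\frac{\pi_\lambda*H(u)}{(r+1)!}+(\text{terms of degree at least $r+2$ in $u$}),
\]
where $\pi_\lambda$ is the Poisson law and $H(u)\in\mathcal F$ has tails $(\bar u_k)^{r+1}$.

The derivative $DH(\ell)$ sends $d\in\mathcal E$ to the $f\in\mathcal F$ with $\bar f_k=(r+1)k^{-r}\bar d_k$. It is an isomorphism, since its inverse is given by
\[
(r+1)d_k=k^rf_k+(k^r-(k+1)^r)\bar f_{k+1}=O(k^{-2})\|f\|_{r+2}.
\]
Convolution with $\pi_\lambda=e^{-\lambda}\exp_*(\lambda\delta_1)$ is an automorphism of $\mathcal F$.

As $\veps\to0$, the operator $(a,d)\mapsto D\Theta_r(c^\veps)[a\delta_1+\veps^{-r}d]$ on $\R\times\mathcal E$ converges in norm to
\[
(a,d)\mapsto a\,\partial_\lambda\Theta_r(\lambda\delta_1)+\frac{\pi_\lambda*DH(\ell)d}{(r+1)!}.
\]
The sequence $\partial_\lambda\Theta_r(\lambda\delta_1)$ has mass $-e^{-\lambda}\lambda^r/r!\ne0$ at the origin. So the limit is an isomorphism onto the sequences of total mass zero in $\BB_{r+2}(\N_0)$. Hence $D\Theta_r(c^\veps)$ is an isomorphism from $\BB_2(\N)$ onto that space for small $\veps$. Since $\inf_kk^2c_k^\veps>0$, all sequences near $c^\veps$ are positive. The inverse function theorem completes the proof.
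\end{proof}

\begin{proposition}\label{prop:asym}
If $r+s\ge1$, there are two different finite L\'evy measures on $\Z_*$, each charging every point, whose compound Poisson processes give the same law to ${}^{(r,s)}Y_1$.
\end{proposition}

\begin{proof}
By reflection we may assume $r\ge1$. Let $P_\lambda$ be the generating function of $\Theta_r(\lambda\delta_1)$. As $\lambda\to\infty$, locally uniformly in $\zeta\in\mathbb C$,
\[
\lambda^{-r}e^\lambda P_\lambda(\zeta/\lambda)\to\sum_{j\ge0}\frac{\zeta^j}{(j+r)!}=\frac1{(r-1)!}\int_0^1e^{\zeta y}(1-y)^{r-1}\rmd y .
\]
The limit is entire of exponential type and positive on $\R$. It has exact order $1/|\zeta|$ as $\zeta\to-\infty$, so it is not of the form $Ce^{a\zeta}$. By Hadamard's theorem it has a zero, which cannot be real. Apply Hurwitz's theorem twice, taking first $\lambda$ large and then $\veps$ small. We obtain $c=c^\veps$, satisfying Lemma \ref{lem:open}, such that the generating function $P(z)=\sum p_kz^k$ of $\Theta_r(c)$ has a nonreal zero $z_0$ with $|z_0|<1$.

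Take also $\wt c$ satisfying Lemma \ref{lem:open} with $s$ in place of $r$, and let $\wt P$ be the generating function of $\Theta_s(\wt c\,)$. Place $c$ on the positive integers and $\wt c$ on the negative integers. The resulting $(r,s)$-trimmed law has generating function $P(z)\wt P(1/z)$ on $|z|=1$.

For small real $\eta\neq0$ put
\[
Q(z)=(z-z_0)(z-\overline{z_0}),\qquad R(z)=1+\eta\,\frac{z-1}{Q(z)} .
\]
The $k$th coefficient of $P(z)/(z-z_0)$ is $\sum_{j>k}p_jz_0^{j-k-1}=O((1+k)^{-r-2})$. Dividing again by $z-\overline{z_0}$, we see that $P/Q$ has its coefficients in $\BB_{r+2}(\N_0)$. Since $R(1)=1$, Lemma \ref{lem:open} shows that $PR$ is the generating function of $\Theta_r(c')$ for a positive sequence $c'$. Clearly $c'\ne c$.

Next,
\[
\frac1{R(1/z)}=\frac{(1-z_0z)(1-\overline{z_0}z)}{(1-z_0z)(1-\overline{z_0}z)+\eta(z-z^2)}
\]
is analytic on a fixed disc of radius greater than $1$, and tends to $1$ uniformly there as $\eta\to0$. Its coefficients therefore tend to $\delta_0$ in $\BB_{s+2}$. By Lemma \ref{lem:open}, $\wt P(z)/R(1/z)$ is the generating function of $\Theta_s(\wt c\,')$ for a positive sequence $\wt c\,'$. The trimmed law built from $c'$ and $\wt c\,'$ has generating function
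\[
P(z)R(z)\cdot\wt P(1/z)/R(z)=P(z)\wt P(1/z).\qedhere
\]
\end{proof}

\subsection{Modulus Trimming}

Let $r\ge1$. The positive and negative jumps are no longer trimmed independently, and we use a different argument. We look for an asymmetric L\'evy measure whose trimmed law is symmetric.

For $c,d\in\BB_2(\N)$ define $\Lambda_{c,d}\{\pm k\}=(c_k\pm d_k)/2$. Let $\Omega(c,d)$ be the odd sequence
\[
\Omega(c,d)_k=\Theta_r(\Lambda_{c,d})_k-\Theta_r(\Lambda_{c,d})_{-k},
\]
which we identify with its restriction to $\N$. Then $\Omega(c,0)=0$.

Suppose $c\ge0$ and $|d_k|\le c_k$. Let $q(w)=j$ for $\bar c_{j+1}\le w<\bar c_j$, and $q(w)=0$ for $w\ge\bar c_1$. The ordered moduli of the jumps can be represented as $q(\Gamma_1),q(\Gamma_2),\dots$, where the $\Gamma_i$ are the points of a unit rate Poisson process. Given the moduli, the signs are independent, with mean $d_j/c_j$ at modulus $j$. Conditioning on $\Gamma_r$, the characteristic function of $\Theta_r(\Lambda_{c,d})$ is
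\[
\int_0^\infty\exp\Big\{-\int_{v\wedge\bar c_1}^{\bar c_1}\Big(1-\cos\theta q(w)-\rmi\frac{d_{q(w)}}{c_{q(w)}}\sin\theta q(w)\Big)\rmd w\Big\}\frac{e^{-v}v^{r-1}}{(r-1)!}\,\rmd v .
\]
Its imaginary part is $\sum_{k\ge1}\Omega(c,d)_k\sin k\theta$. Differentiate at $0$ in a direction $d$ with $|d_j|=O(c_j)$. This gives
\begin{equation}\label{deriv}
\sum_{k\ge1}\big(D_d\Omega(c,0)d\big)_k\sin k\theta=\phi_c(\theta)\sum_{j\ge1}d_j\sin(j\theta)B_j(\theta).
\end{equation}
Here $\phi_c(\theta)=\exp\{-\sum_jc_j(1-\cos j\theta)\}$, and $B_j(\theta)$ is the average over $w\in[\bar c_{j+1},\bar c_j]$ of
\[
G(w,\theta)=\int_0^w\exp\Big\{-\int_0^v\cos\theta q(y)\,\rmd y\Big\}\frac{v^{r-1}}{(r-1)!}\,\rmd v .
\]
When $c_j=0$ we put $B_j=G(\bar c_j,\cdot)$. For $c$ supported in $\{1,\dots,5\}$ define the matrix
\[
M(c)_{kj}=\frac2\pi\int_0^\pi\sin(k\theta)\sin(j\theta)B_j(\theta)\,\rmd\theta,\qquad1\le j,k\le5 .
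\]
It is continuous in $c\in[0,\infty)^5$.

\begin{lemma}\label{lem:det}
The function $\det M(c)$ takes both signs on $(0,\infty)^5$.
\end{lemma}

\begin{proof}
If $c=(\tau,\dots,\tau)$ and $\tau\dto0$, each $\tau^{-r}B_j$ tends uniformly to a positive constant. So $\det M(c)>0$ for small $\tau$.

By continuity it is enough to find a negative value at a point $c=(0,b,0,0,a)$. There $B_5$ and $B_3=B_4=G(a,\cdot)$ are positive functions of $\cos5\theta$. Hence $M_{k5}=0$ for $k\le4$ and $M_{55}>0$, and we need only consider the upper left $4\times4$ block. Put
\[
\chi=-\int_0^\pi G(a,\theta)\cos5\theta\,\rmd\theta\Big/\int_0^\pi G(a,\theta)\,\rmd\theta .
\]
Then $G(a,\theta)$ is a positive multiple of $1-2\chi\cos5\theta$ plus terms in $\cos10\theta,\cos15\theta,\dots$. So columns $3$ and $4$ of the block are positive multiples of $(0,\chi,1,0)$ and $(\chi,0,0,1)$. As $a\to\infty$, the function $G(a,\theta)=\int_0^ae^{-v\cos5\theta}v^{r-1}\rmd v/(r-1)!$ concentrates at the points where $\cos5\theta=-1$, so $\chi\to1$. Fix $a$ with $\chi^2>1/2$.

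For $j=1,2$ we have $B_j(\theta)=G(a,\theta)+e^{-a\cos5\theta}W_j(\theta)$, where
\[
W_j(\theta)=\int_0^b(1-v/b)^{j-1}e^{-v\cos2\theta}\frac{(a+v)^{r-1}}{(r-1)!}\,\rmd v .
\]
These functions are symmetric about $\pi/2$. At each $\theta$ we have $b^{-1}\log W_j(\theta)\to(-\cos2\theta)\vee0$ as $b\to\infty$, and $W_j$ is monotone on either side of $\pi/2$. So they concentrate at $\pi/2$ exponentially fast, and the term $G(a,\cdot)$ is negligible. After division by a positive number, column $1$ therefore tends to $(\sin(k\pi/2))_{k\le4}=(1,0,-1,0)$.

For column $2$, put $F_k(\theta)=e^{-a\cos5\theta}\sin k\theta$. By symmetry,
\[
\int_0^\pi F_k(\theta)\sin(2\theta)W_2(\theta)\,\rmd\theta=-\int_0^{\pi/2}\big[F_k(\tfrac\pi2+y)-F_k(\tfrac\pi2-y)\big]\sin(2y)W_2(\tfrac\pi2+y)\,\rmd y .
\]
Divide by $\int_0^{\pi/2}2y\sin(2y)W_2(\frac\pi2+y)\,\rmd y$, which tends to infinity. The quotient tends to $-F_k'(\pi/2)$. So the normalised column $2$ tends to $(0,2,0,-4)-5a(1,0,-1,0)$. For large $b$, then, $\det M(c)$ has the sign of
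\[
\det\begin{pmatrix}1&0&0&\chi\\0&2&\chi&0\\-1&0&1&0\\0&-4&0&1\end{pmatrix}=2-4\chi^2<0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:mod}
For each $r\ge1$ there is a finite L\'evy measure on $\Z_*$ which charges every point and is not symmetric, but whose compound Poisson process has ${}^{(r)}\wt Y_1$ symmetric. This measure and its reflection have the same trimmed law.
\end{proposition}

\begin{proof}
Let $c(\tau)$, $0\le\tau\le1$, be a segment in $(0,\infty)^5$ with $\det M(c(0))>0>\det M(c(1))$. Let $I=\{6,7,\dots\}$, and put $\xi_k=k^{-2}$ on $I$ and $\xi_k=0$ elsewhere. Let $\nu_\tau$ be the law with characteristic function $\phi_{c(\tau)}$. It is the convolution exponential of a finitely supported sequence, so it is invertible in $\BB_{r+2}$. Define
\[
\Phi(\tau,d)=\nu_\tau^{-1}*\Omega(c(\tau)+\veps\xi,\,d).
\]
By Lemma \ref{lem:entire}, this is analytic in $(\veps,\tau,d)$ with values in $\BB_{r+2}(\N)$. Split $d=d'+d''$ and $\Phi=\Phi'+\Phi''$ into their parts on $\{1,\dots,5\}$ and on $I$. Derivatives of $\Phi$ below are taken at $d=0$.

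By \eqref{deriv} and continuity, $D_{d'}\Phi'\to M(c(\tau))$ as $\veps\to0$, and $D_{d'}\Phi''$ stays bounded. For $j\in I$ and $\veps>0$ we have $B_j(\theta)=\veps^r\omega_j(1+O(\veps))$, uniformly in $j$ and $\theta$. Here $\omega_j$ is the average of $w^r/r!$ over $[\bar\xi_{j+1},\bar\xi_j]$, so $\omega_j\asymp j^{-r}$. Also $\phi_{c(\tau)+\veps\xi}/\phi_{c(\tau)}=1+O(\veps)$. Hence \eqref{deriv} shows that, for each $d''\in\BB_2(I)$,
\[
\veps^{-r}(D_{d''}\Phi)d''\to(\omega_jd''_j)_{j\in I}\qquad\text{coordinatewise.}
\]
Now $D_{d''}\Phi$ is an operator-valued power series in $\veps$. Its coefficients of order less than $r$ must therefore vanish, and the convergence holds in operator norm, uniformly in $\tau$. Thus $\veps^{-r}D_{d''}\Phi'\to0$, while $\veps^{-r}D_{d''}\Phi''$ tends to multiplication by $\omega$, an isomorphism from $\BB_2(I)$ onto $\BB_{r+2}(I)$.

We can consequently fix $\veps>0$ so that $D_{d''}\Phi''$ is invertible for all $\tau$, and so that
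\[
N_\tau=D_{d'}\Phi'-D_{d''}\Phi'\,(D_{d''}\Phi'')^{-1}D_{d'}\Phi''
\]
satisfies $\det N_0>0>\det N_1$. We have $\Phi(\tau,0)=0$. By the implicit function theorem and compactness of $[0,1]$, the equation $\Phi''=0$ has a smooth solution $d''=u(\tau,d')$ for all $\tau$ and all small $d'$, with $u(\tau,0)=0$. The map
\[
f_\tau(d')=\Phi'(\tau,d'+u(\tau,d'))
\]
takes a neighbourhood of $0$ in $\R^5$ to $\R^5$. It vanishes at $0$ and has Jacobian matrix $N_\tau$ there.

On every small ball about $0$, the Brouwer degree of $f_0$ is $1$ and that of $f_1$ is $-1$. By homotopy invariance, some $f_\tau$ vanishes on the boundary of the ball. This gives $d\ne0$, with $\|d\|_2$ as small as we please, such that $\Omega(c,d)=0$ for $c=c(\tau)+\veps\xi$. For a small enough ball, $|d_k|<c_k$ for all $k$. Then $\Lambda_{c,d}$ is the required measure.
\end{proof}

\section{Proof of Theorems}\label{sect:prf}

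\begin{proof}[Proof of Theorem \ref{thm:light}]
By \eqref{KM} and Proposition \ref{prop:light}, the laws in $\KK$ are translates of each other, and they coincide if they are regular. In the regular case $S_n$ therefore converges. In general, define $c_n$ by $E\arctan(S_n-c_n)=0$. Then $(c_n)$ is bounded, by tightness, and $S_n-c_n$ has only one subsequential limit. If $\mu$ is normal or degenerate, apply the proposition with $Y'$ the continuous L\'evy process for which $Y_1'$ has law $\mu$. It gives $\KK=\{\mu\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Part (b) follows from Lemma \ref{lem:tight}(b). For (a), let $\mu$ be the limit law of $T_n$. We must show that $\KK$ is a single law. By Theorem \ref{thm:light} we may assume that $\mu$ is neither normal nor degenerate. Then, by \eqref{KM}, every $Y\in\KK$ has a nonzero L\'evy measure.

\medskip\noindent\emph{Step 1: self-similarity of $\KK$.}
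Choose $\delta>0$ with $t_{n+1}/t_n\ge2\delta$ for all $n$. Let $n^*$ be the first index with $t_{n^*}\le t_n/2$, so that $t_{n^*}/t_n\in[\delta,1/2]$. Given $Y\in\KK$, choose a subsequence along which $S_n\todr Y_1$, $t_{n^*}/t_n\to\tau$, and $S_{n^*}$ converges to a law in $\KK$. Along it,
\[
(X_{t_{n^*}}-a_nt_{n^*}/t_n)/b_n\todr Y_\tau .
\]
By convergence of types, the law of $(Y_\tau-\alpha)/\beta$ is in $\KK$ for some $\alpha\in\R$ and $\beta>0$. Iterating, we obtain $\tau_0=1$, $\tau_{k+1}/\tau_k\in[\delta,1/2]$, $\alpha_k\in\R$ and $\beta_k>0$ such that
\begin{equation}\label{self}
\text{the law of }(Y_{\tau_k}-\alpha_k)/\beta_k\text{ is in }\KK\text{ for all }k .
\end{equation}
Now $Y_{\tau_k}\to0$, and $\KK$ is compact and contains no degenerate law. Hence $\beta_k\to0$, and then $\alpha_k\to0$. Moreover $Y$ has no Gaussian part. Otherwise $Y_\tau/\sqrt\tau$ would have a nondegenerate normal limit as $\tau\dto0$, and by \eqref{self} and convergence of types $\KK$ would contain a normal law.

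\medskip\noindent\emph{Step 2: the members of $\KK$ have the same profile.}
Use profile (A) or (M), according to the scheme, and put $g=g_\mu$. Let $Y\in\KK$ have profile $h$. By \eqref{KM} and \eqref{self}, $Y_{\tau_k}-\alpha_k$ has a trimmed version whose law is $\mu$ scaled by $\beta_k$. Lemma \ref{lem:tail}, applied to $Z^k_u=Y_{\tau_ku}-\alpha_ku$, gives
\begin{equation}\label{read}
\tau_k^{-1}g(x/\beta_k)\to h(x)\qquad\text{at continuity points of }h .
\end{equation}
Compare the indices $k$ and $k+1$ along a subsequence on which $\tau_{k+1}/\tau_k\to\rho\in[\delta,1/2]$. Lemma \ref{lem:types} gives
\begin{equation}\label{semi}
h(x)=\rho h(\kappa x),\qquad x>0 .
\end{equation}
Here $\kappa<1$, because $h$ is nonincreasing and nonzero.

Let $Y'\in\KK$ have profile $h'$ and times $\tau'_k$ from Step 1. For each $k$ choose $k'$ with $\tau'_{k'}/\tau_k\in[\delta,1]$. Apply Lemma \ref{lem:types}, along a subsequence, to \eqref{read} and its counterpart for $Y'$. It gives $h=\rho'h'(\kappa'\,\cdot)$ for some $\rho',\kappa'>0$. Hence $h'$ satisfies \eqref{semi} with the \emph{same} $\rho$ and $\kappa$.

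By \eqref{semi}, the process $Z^k=\kappa^kY$ has profile $\rho^kh$. A second application of Lemma \ref{lem:tail} gives
\[
\rho^{-k}g(\kappa^{-k}x)\to h(x)\qquad\text{at continuity points of }h.
\]
The left side depends only on $\mu$, $\rho$ and $\kappa$. The same argument applies to $Y'$, so $h=h'$.

\medskip\noindent\emph{Step 3: the cases without ties of opposite sign.}
For asymmetrical trimming, Step 2 shows that all members of $\KK$ have the same L\'evy measure. For modulus trimming it shows that they have the same $\lambar$. If this function is continuous, we repeat Step 2 with profile (C) and again find that the L\'evy measures agree. In both situations the members of $\KK$ are regular, have no Gaussian part, and differ at most by a drift. They have the same trimmed law, so they coincide.

\medskip\noindent\emph{Step 4: modulus trimming with atoms.}
Suppose the common function $\lambar$ is discontinuous at $x_0$, and put $x_k=\kappa^{-k}x_0$. We show that near $\pm x_k$ the law $\mu$ displays the untrimmed law. Let $Y\in\KK$, let $T$ be a trimmed version of $Y_1$ with law $\mu$, and let $J$ be a retained jump of largest modulus. Let $A_k$ be the event that exactly $r+1$ jumps have modulus at least $x_k$, and that at least one of them has modulus equal to $x_k$. By \eqref{semi},
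\[
P(A_k)\sim p\,\rho^{k(r+1)},\qquad p=\frac{\lambar(x_0-)^{r+1}-\lambar(x_0)^{r+1}}{(r+1)!}>0 .
\]
Also $A_k\subset\{|J|=x_k\}$, and the difference of these events has probability $O(\rho^{k(r+2)})$.

Let $f$ be continuous with compact support, and put $F_k=f(T-x_k)+f(T+x_k)$. For $\eta>0$ and large $k$, $F_k\neq0$ implies $\big||T|-x_k\big|\le\eta x_k$. By \eqref{onejump} for $Z^k=\kappa^kY$,
\[
P(|T-J|>\eta x_k)=o(\rho^{k(r+1)}).
\]
Since $P(|J|>x)=P(\Gamma_{r+1}<\lambar(x))$, where $\Gamma_{r+1}$ has density at most $v^r/r!$, \eqref{semi} also gives
\[
\lim_{\eta\dto0}\ \limsup_{k\to\infty}\ \rho^{-k(r+1)}P\big(0<\big||J|-x_k\big|\le2\eta x_k\big)=0 .
\]
It follows that $E[F_k;A_k^c]=o(\rho^{k(r+1)})$.

On $A_k$ we have $T=\pm x_k+W_k$, where $W_k$ is $Y_1$ without its jumps of modulus at least $x_k$. The variable $W_k$ is independent of $A_k$ and converges to $Y_1$. Whichever sign occurs, $F_k=f(W_k)$ for large $k$ unless $|W_k|\ge x_k$. Therefore
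\[
Ef(Y_1)=\lim_{k\to\infty}\frac1{p\,\rho^{k(r+1)}}\int\big[f(y-x_k)+f(y+x_k)\big]\,\mu(\rmd y).
\]
The right side is the same for every $Y\in\KK$.

\medskip
So $\KK$ is a single law in every case, and $S_n$ converges to it. By \eqref{self} with $k=1$, this law is semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cex}]
Part (a) is Propositions \ref{prop:asym} and \ref{prop:mod}. For (b), let $Y^0,Y^1$ be the two processes found there, with L\'evy measures $\Lambda_0,\Lambda_1$ and common trimmed law $\mu$. This law charges both $0$ and $1$, so it is nondegenerate. Let $\Lambda^{(n)}$ be the restriction of $\Lambda_{n\bmod2}$ to $[-n,n]$. Choose $b_n\dto0$ so fast that $t_n\sum_{j>n}jb_j/t_j\le b_n/n$ for all $n$, and put
\begin{equation}\label{blocks}
\Pi=\sum_{j\ge1}t_j^{-1}\Lambda^{(j)}(\,\cdot/b_j).
\end{equation}
Then $\int|x|\,\Pi(\rmd x)<\infty$ and $\overline\Pi^\pm(0+)=\infty$. Let $X$ be the sum of its jumps, with L\'evy measure $\Pi$, and sort the jumps by the term of \eqref{blocks} that produces them.

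Up to time $t_n$, the terms $j<n$ produce a jump with probability $O(t_n\sum_{j<n}t_j^{-1})$. This tends to $0$ because $t_{n+1}/t_n\to0$. The terms $j>n$ produce jumps whose moduli have total expectation $O(b_n/n)$. The jumps from the term $j=n$, divided by $b_n$, can be coupled to agree with those of $Y^{n\bmod2}$ on $[0,1]$ with probability tending to $1$.

Hence $\Tr X_{t_n}/b_n$ converges to $\mu$, while $X_{t_n}/b_n$ converges to $Y_1^0$ along even $n$ and to $Y_1^1$ along odd $n$. Both of these laws have support $\Z$. If they were of the same type, they would be translates of each other and would have the same L\'evy measure. By convergence of types, no centering and norming gives $X_{t_n}$ a nondegenerate limit.
\end{proof}

\section{Related Results}\label{sect:aux}

The direction of time plays almost no part in the proofs. In particular, Kesten's theorem extends to sequences of bounded ratio, and fails along every sequence whose ratios tend to infinity.

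\begin{corollary}
Let $t_n\uparrow\infty$. Let $X$ be either a L\'evy process or a random walk $X_t=\xi_1+\dots+\xi_{\lfloor t\rfloor}$ with i.i.d.\ steps. For a random walk assume $t_n\in\N$ and $b_n\to\infty$. Then Theorems \ref{thm:gap}(b) and \ref{thm:light} hold for this fixed $X$, and Theorem \ref{thm:gap}(a) holds if $\limsup t_{n+1}/t_n<\infty$. If $t_{n+1}/t_n\to\infty$, there is a compound Poisson process, and also a random walk, with the convergence properties in Theorem \ref{thm:cex}(b).
\end{corollary}

\begin{proof}
In Step 1 of the proof of Theorem \ref{thm:gap}, let $n^*$ be the last index with $t_{n^*}\le t_n/2$. For L\'evy processes nothing else changes.

For random walks we also need Lemma \ref{lem:tight}. Part (b) of that lemma, and the convergence to $Y_\tau$ in Step 1, follow from Skorokhod's theorem \cite[Theorem 16.14]{kal}. It states that convergence of the row sums of a row-wise i.i.d.\ array implies convergence of the partial sum processes in the Skorokhod topology. For part (a), condition on the deleted steps and their marks. The retained steps are then i.i.d. With probability tending to $1$, their conditional law gives mass at least $1/2$ to $[-b_n,b_n]$. Symmetrisation and L\'evy's inequality give
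\[
8P(|T_n|>x)\ge P\big(\text{some retained step has modulus}>(2x+1)b_n\big)-o(1).
\]
As before, the deleted steps divided by $b_n$ are tight.

For the counterexample use \eqref{blocks}, with $b_n\uparrow\infty$ so fast that $t_n\sum_{j<n}jb_j/t_j=o(b_n)$. The roles of $j<n$ and $j>n$ are now exchanged, and $\Pi$ is finite. For a random walk, discard finitely many terms so that $\Pi$ has mass at most $1$, put the remaining mass at $0$, and take this as the step distribution. The Poisson approximation to the binomial law gives the required coupling.
\end{proof}

\noindent\textbf{Concluding Remarks}
Three questions are not settled here. First, we have not classified the irregular sequences with $\liminf t_{n+1}/t_n=0<\limsup t_{n+1}/t_n$. Second, the critical tail decay for uniqueness lies somewhere between \eqref{light} and the polynomial decay of our examples. Third, those examples have jumps of both signs, and we do not know whether a subordinator of infinite activity is determined by its trimmed law at a single time.

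\end{document}
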